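\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\intn}{\int_{(n)}}
\DeclareMathOperator{\dist}{dist}

\title[Nonradial positive solutions of the Schr\"odinger-Poisson system]
{Infinitely many nonradial positive solutions for the autonomous Schr\"odinger-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether positive solutions of the repulsive Schr\"odinger-Poisson system in $\R^3$ are radial and unique, as they are for the nonlinear Schr\"odinger equation. We show that both properties fail for every exponent $2<p<5$, every frequency $\omega\ge0$ and every coupling constant $e>0$. There are infinitely many nonradial positive solutions, and they are unbounded in energy and in $L^\infty$. The same holds for a large class of radial potentials. The solutions look like a periodic chain of bumps closed into a ring. The main tool is an energy inequality for the Nehari-Pohozaev fibering map, in the spirit of \cite{CW,TC}, which we use to select the radius of the ring. No nondegeneracy of the limit profile is needed.
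\end{abstract}

\maketitle

\section{Introduction}

This paper deals with positive solutions of the nonlinear Schr\"odinger-Poisson system
\begin{equation}\label{eq:SP}
\begin{cases}
-\Delta u+V(x)u+e\phi u=|u|^{p-1}u\\
-\Delta\phi=\frac e2u^2
\end{cases}
\quad\text{in }\R^3,
\end{equation}
where $e>0$, $2<p<5$ and $\phi=\frac{e}{8\pi|x|}*u^2$. Our main interest is the autonomous case $V\equiv\omega\ge0$. Then $\psi=e^{i\omega t}u$ is a standing wave of
\[
i\psi_t+\Delta\psi-e\phi\psi+|\psi|^{p-1}\psi=0,\qquad-\Delta\phi=\tfrac e2|\psi|^2,
\]
a model for charged particles in which a local attraction competes with the Coulomb repulsion. See \cite{IR,MMV} for its origin in Hartree-Fock theory.

For $e=0$ and $\omega>0$, a positive solution in $H^1(\R^3)$ is radial about some point \cite{GNN} and is unique up to translations \cite{Kw}. It is a basic question whether this classification survives for $e>0$. The system is not cooperative, so moving planes do not apply, and symmetrization increases the Coulomb energy. We refer to \cite{GPV} for a discussion of these obstacles, and to \cite{IR,MMV}, where the question is raised for ground states.

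For $2<p<5$ and all $e>0$, the autonomous system has a positive radial solution \cite{R}, a ground state \cite{AP} and infinitely many radial solutions, with no information on their sign \cite{AR}. The case $\omega=0$ is treated in \cite{IR}. Nonradial sign-changing solutions were constructed in a semiclassical regime in \cite{IV}. The known nonradial \emph{positive} solutions are produced by an inhomogeneity of the problem. This may be a boundary \cite{R2}, a potential well together with a small parameter \cite{RV}, or a coupling coefficient which decays at infinity at a prescribed rate \cite{DPV,LPY,LN}. In particular, the infinite families in \cite{DPV,LPY} follow the scheme of Wei and Yan \cite{WY} and live where the coupling is almost switched off. To our knowledge, no nonradial positive solution of the autonomous system has been obtained for $2<p<5$.

We now fix the notation for our results. The energy associated with \eqref{eq:SP} is
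\[
I(u)=\frac12\int_{\R^3}\big(|\nabla u|^2+Vu^2\big)\,dx
+\frac{e^2}{32\pi}\int_{\R^3}\!\int_{\R^3}\frac{u(x)^2u(x')^2}{|x-x'|}\,dx\,dx'
-\frac1{p+1}\int_{\R^3}|u|^{p+1}\,dx.
\]
We suppose that for some $L>0$,
\begin{equation}\label{eq:V}
V\in C^2(\R^3)\text{ is radial},\qquad0\le V\le L,\qquad
|x\cdot\nabla V|+|x\cdot(D^2V\,x)|\le LV.
\end{equation}
Every constant $\omega\ge0$ satisfies \eqref{eq:V}. Neither monotonicity nor a limit at infinity is required. Let $\CG_n$ be the group generated by the rotation of angle $2\pi/n$ about the $x_3$-axis and by the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$.

\begin{theorem}\label{thm:1}
Let $2<p<5$ and $e>0$, and assume \eqref{eq:V}. There exists $n_0=n_0(p,e,L)$ such that for every $n\ge n_0$, system \eqref{eq:SP} has a $\CG_n$-invariant positive solution $u_n\in H^1(\R^3)$ which is not radial about any point. Moreover $I(u_n)\to\infty$ and $\|u_n\|_\infty\to\infty$.

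In particular, for every $\omega\ge0$ the autonomous system has infinitely many pairwise non-congruent nonradial positive solutions.
\end{theorem}

The range of $p$ cannot be enlarged. Indeed for $V\equiv\omega>0$, there is no positive solution if $p\ge5$ \cite{DM}, or if $1<p\le2$ and $e$ is large \cite{R}.

Our second result describes the solutions. We put
\begin{equation}\label{eq:an}
a_n:=\Big(\frac{e^2\log n}{8\pi^2}\Big)^{\frac{p-1}{4(p-2)}}.
\end{equation}

\begin{theorem}\label{thm:2}
There is $\sigma=\sigma(p)>0$ such that the solutions in Theorem \ref{thm:1} have the following properties.

\noindent{\rm(i)} $I(u_n)=(\sigma+o(1))\,n\,a_n^{\frac{5-p}{p-1}}$ and $\|u_n\|_\infty\asymp a_n^{\frac2{p-1}}$.

\noindent{\rm(ii)} There are $\mu_n\asymp a_n$ and $r_n\asymp n/a_n$ such that the functions
\[
(y_1,y_2,z)\mapsto\mu_n^{-\frac2{p-1}}u_n\Big(r_n+\frac{y_1}{\mu_n},\frac z{\mu_n},\frac{y_2}{\mu_n}\Big)
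\]
are relatively compact in $H^1_{loc}(\R^3)$. Each limit is a positive solution of $-\Delta w+w=w^p$ which is radial and decaying in $y$, and periodic and nonconstant in $z$.
\end{theorem}

Periodic solutions of this type were discovered by Dancer \cite{D}. The closest earlier construction is that of del Pino, Musso and Z\'u\~niga \cite{DMZ} for the liquid drop model; see also \cite{ADM}. They close a Delaunay surface into a necklace of $n$ pieces by a Lyapunov-Schmidt reduction, with a Coulomb coefficient of order $1/\log n$. We owe the shape of our solutions and this logarithmic scale to their work. Their proof uses the explicit form of Delaunay surfaces and the invertibility theory of the Jacobi operator. Our profile is not explicit and its period is not at our disposal, so we have to argue without nondegeneracy.

Let us outline the proof. The delicate parameter is the radius of the ring. In the natural variables it is of order $n$, while the radial force on one bump is of order $1/n$. We eliminate it by means of the scaling $u_\la(x)=\la^2u(\la x)$ of Ruiz \cite{R}. With $J(u)=\frac d{d\la}I(u_\la)|_{\la=1}$, Colin and Watanabe \cite{CW}, building on Tang and Chen \cite{TC}, proved an \emph{energy inequality} of the form
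\begin{equation}\label{eq:EI}
I(u)-I(u_\la)\ge\frac{1-\la^3}3J(u)+\alpha(1-\la)^2
\end{equation}
and used it to find ground states in the presence of a small doping profile. The kinetic and Coulomb energies cancel in \eqref{eq:EI}, and the quadratic gain absorbs the inhomogeneous terms by a Taylor expansion. Both features matter here. The Coulomb energy is not uniformly bounded on the sets where we work, and the potential $V$ becomes small after rescaling by $a_n$.

The inequality allows us to maximize over $\la$, that is, over the radius. The resulting functional converges to a functional on the fixed cylinder $\R^2\times\T$, which has a mountain pass between flat functions and concentrated ones. We transfer this mountain pass to finite $n$ by a local deformation as in Byeon and Jeanjean \cite{BJ}, with a penalization as in del Pino and Felmer \cite{DF}. Finally, the identity $J=0$ shows that no force is needed to keep the ring in place.

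Our solutions have large energy. They do not decide whether ground states are radial, nor whether the positive radial solution is unique.

Section 2 contains the rescaling and an estimate of the Coulomb potential of a ring. Section 3 treats the limit problem, and Section 4 the energy inequality and its consequences. The theorems are proved in Section 5 when $\inf V>0$, and in Section 6 when $\inf V=0$.

We write $q=p+1$ and $v_+=\max\{v,0\}$. The constants in $\lesssim$ and $\asymp$, and the rates in $o(1)$, depend only on $p,e,L$ and on auxiliary objects already fixed. They never depend on $\inf V$. Accordingly, $V$ may vary with $n$ in every argument involving sequences.

\section{Variational setting and preliminaries}

Until the end of Section 5, we assume that $\inf V>0$ and that $n$ is large.

\subsection{Rescaling and coordinates}

By \eqref{eq:an}, the substitution $u(x)=a_n^{2/(p-1)}U(a_nx)$ turns \eqref{eq:SP}, for $u>0$, into
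\begin{equation}\label{eq:U}
-\Delta U+V_nU+S_n[U^2]U=U^p,\qquad
V_n(x):=\frac{V(x/a_n)}{a_n^2},\quad S_n[f]:=\frac\pi{\log n}\,\frac1{|x|}*f.
\end{equation}
Since $p>2$, we have $\|V_n\|_\infty\to0$.

Let $\T=\R/2\pi\Z$ and $\Sigma=\R^2\times\T$. We use the coordinates
\[
x=\Big((n+y_1)\cos\frac zn,\ (n+y_1)\sin\frac zn,\ y_2\Big),
\]
so that $|y|$ is the distance to a circle of radius $n$. A $\CG_n$-invariant function is identified with a function of $(y,z)\in\Sigma$, $y_1>-n$, which is even in $y_2$ and in $z$. For such functions,
\begin{equation}\label{eq:metric}
\intn f:=\frac1n\int_{\R^3}f\,dx=\int_{\{y_1>-n\}}f\,\Big(1+\frac{y_1}n\Big)dy\,dz,\qquad
|\nabla_xv|^2=|\nabla_yv|^2+\frac{|\partial_zv|^2}{(1+y_1/n)^2}.
\end{equation}

\subsection{Estimate of the nonlocal term}

We set $R_n:=\log n$ and $W_n:=\frac1{2\pi^2}S_n[\mathbf 1_{\{|y|<1\}}]$. The function $W_n$ is positive, is harmonic in $\{|y|>1\}$ and vanishes at infinity.

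\begin{lemma}\label{lem:Coul}
We have $W_n=1+o(1)$ uniformly on $\{|y|\le3R_n\}$, and $W_n\le2$ in $\R^3$. If $f$ is $\CG_n$-invariant and supported in $\{|y|\le2R_n\}$, then
\begin{equation}\label{eq:Coul}
\Big|S_n[f]-W_n\int_\Sigma f\Big|\le o(1)\big(\|f\|_{L^1(\Sigma)}+\|f\|_{L^2(\Sigma)}\big)W_n\quad\text{in }\R^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $|y|,|y'|\le3R_n$ and $|z-z'|\le\pi$. For $-\frac n2<k\le\frac n2$, the distance $t_k$ between the points with coordinates $(y,z)$ and $(y',z'+2\pi k)$ is given by
\[
t_k^2=|y-y'|^2+4(n+y_1)(n+y_1')\sin^2\frac{z-z'-2\pi k}{2n}.
\]
Thus $t_0\gtrsim|(y,z)-(y',z')|$ and $t_k\gtrsim|k|$. Moreover $t_k=2\pi|k|(1+o(1))$ when $R_n^2\le|k|\le n/R_n$. The other indices $k\ne0$ contribute $O(\log\log n)$ to $\sum_kt_k^{-1}$, and hence
\[
\frac\pi{\log n}\sum_k\frac1{t_k}=1+o(1)+\frac\pi{t_0\log n}.
\]
Since $1/t_0$ is square integrable near its singularity, we obtain
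\[
S_n[f]=\int_\Sigma f+o(1)\big(\|f\|_{L^1(\Sigma)}+\|f\|_{L^2(\Sigma)}\big)\quad\text{on }\{|y|\le3R_n\}.
\]
This proves all the claims on that set. Outside it, $S_n[f]$ and $W_n$ are harmonic and vanish at infinity, so the inequalities extend by the maximum principle.
\end{proof}

\subsection{Function spaces}

Let $X$ be the space of functions in $H^1(\Sigma)$ which are even in $y_2$ and in $z$, with the usual norm $\|\cdot\|$. Let $X_n$ be the space of $\CG_n$-invariant functions in $H^1(\R^3)$, with the equivalent norm
\[
\|v\|_n^2:=\intn\big(|\nabla v|^2+(V_n+W_n)v^2\big).
\]
All our functionals are invariant under the corresponding finite groups. Their critical points in $X$ or $X_n$ are therefore weak solutions of the Euler-Lagrange equations.

Fix smooth functions $\chi,\eta:[0,\infty)\to[0,1]$ with $\chi^2+\eta^2=1$, where $\chi$ is nonincreasing, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_n=\chi(|y|/R_n)$ and $\eta_n=\eta(|y|/R_n)$. By \eqref{eq:metric} and Lemma \ref{lem:Coul}, we have $\|v\|_n=(1+o(1))\|v\|$ for $v$ supported in $\{|y|\le2R_n\}$. Consequently multiplication by $\chi_n$ maps $X$ to $X_n$, and $X_n$ to $X$, with norm at most $1+o(1)$. Also $\chi_nv\to v$ in $X$, uniformly on compact subsets of $X$.

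To fix the position of the ring, we use
\[
h(y):=y_1\chi(2|y|),\qquad\beta(v):=\int_\Sigma hv^2,\qquad\beta_n(v):=\intn hv^2.
\]

\section{Properties of the limit problem}

In this section, nothing depends on $e$, $V$ or $n$. For $v\in X$, we put
\[
A(v)=\int_\Sigma|\nabla v|^2,\quad B(v)=\int_\Sigma v^2,\quad C(v)=\int_\Sigma v_+^q,\quad
E(v)=\frac12A(v)+\frac14B(v)^2.
\]
By Lemma \ref{lem:Coul}, the expected limit of the fibering map is
\[
f(\la,v):=\la^3E(v)-\frac{\la^{2p-1}}qC(v).
\]
On $\CO:=\{v\in X\mid C(v)>0\}$, it has a unique maximum point $\la(v)>0$, and
\begin{equation}\label{eq:Phi}
\la(v)^{2p-4}=\frac{3qE(v)}{(2p-1)C(v)},\qquad
\Phi(v):=\max_{\la>0}f(\la,v)=c_p\Big(\frac{E(v)^{2p-1}}{C(v)^3}\Big)^{\frac1{2p-4}}
\end{equation}
with $c_p>0$. Let $\CS\subset X$ be the closed convex cone of nonnegative functions which are radial and nonincreasing in $y$, and nonincreasing in $z\in[0,\pi]$. Note that $\beta=0$ on $\CS$.

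We begin with a priori estimates for the equation
\begin{equation}\label{eq:lim}
-\Delta v+B(v)v=\kappa v_+^p\quad\text{in }\Sigma.
\end{equation}
If $v\in X\setminus\{0\}$ solves \eqref{eq:lim} for some $\kappa\in\R$, then $\kappa>0$. By standard elliptic theory, $v$ is positive and smooth, and it decays exponentially in $y$ together with its first two derivatives.

\begin{lemma}\label{lem:apriori}
Let $v\in\CS\setminus\{0\}$ solve \eqref{eq:lim} and put $d=B(v)^{1/2}$. Then the following hold, with constants independent of $\kappa$.

\noindent{\rm(i)} If $\partial_zv\equiv0$, then $C(v)\asymp d^{2p}$ and $\Phi(v)\asymp d$.

\noindent{\rm(ii)} If $\partial_zv\not\equiv0$, then $C(v)\asymp d^{\frac{5p-1}2}$ and $\Phi(v)\asymp d^{-\frac{5-p}{4(p-2)}}$.
\end{lemma}

\begin{proof}
Write $v(y,z)=t\,w(dy,dz)$ with $t=(d^2/\kappa)^{1/(p-1)}$. Then $-\Delta w+w=w^p$ in $\R^3$, and $w$ has period $2\pi d$ in $z$. Since $p<5$, all positive entire solutions of this equation are bounded by a constant depending only on $p$ \cite[Theorem 2.1]{PQS}. Hence $w+|\nabla w|\lesssim1$. Let $A_w,B_w,C_w$ be the integrals of $|\nabla w|^2,w^2,w^q$ over one period. Then
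\begin{equation}\label{eq:ABC}
A_w+B_w=C_w\lesssim B_w.
\end{equation}
In case (i), $w$ is the unique positive radial solution in $H^1(\R^2)$ \cite{Kw}, so that $C_w\asymp d$. We claim that $C_w\asymp1$ in case (ii).

\smallskip\noindent\textbf{Step 1} (Lower bound): The Wirtinger inequality and the equation for $\partial_zw$ give, over one period,
\[
d^{-2}\int|\partial_zw|^2\le\int|\nabla\partial_zw|^2\le p\|w\|_\infty^{p-1}\int|\partial_zw|^2.
\]
Thus $d\gtrsim1$. Since $\max w\ge1$ and $|\nabla w|\lesssim1$, we get $C_w\gtrsim1$.

\smallskip\noindent\textbf{Step 2} (Upper bound): By monotonicity and the strong maximum principle, the linearized equation has a positive solution in each half-space $\{y\cdot\nu>0\}$, namely $-\nu\cdot\nabla_yw$. It also has one in each slab $\{j\pi d<z<(j+1)\pi d\}$, namely $\pm\partial_zw$. Therefore $-\Delta+1-pw^{p-1}\ge0$ on these sets.

We now argue as in Farina \cite{F}. Let $\psi$ be compactly supported in one of these sets. We test the quadratic form with $w\psi$ and the equation with $w\psi^2$, and obtain
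\[
(p-1)\int w^q\psi^2\le\int w^2|\nabla\psi|^2.
\]
Take $\psi=\xi^s$, where $\xi\ge0$ is a cut-off function and $s=\frac q{q-2}$. The H\"older inequality then yields
\begin{equation}\label{eq:Far}
\int w^q\xi^{2s}\lesssim\int|\nabla\xi|^{2s}.
\end{equation}
Let $\varrho(x)$ be the distance from $x=(y,z)$ to $\{0\}\times\pi d\Z$. The ball $B_{\varrho(x)/2}(x)$ lies in one of the above half-spaces or slabs. Hence \eqref{eq:Far} gives
\[
\varrho(x)^{-3}\int_{B_{\varrho(x)/4}(x)}w^q\lesssim\varrho(x)^{-2s}.
\]
If $\varrho(x')\ge2$ and $|x-x'|<\varrho(x')/5$, then $\varrho(x)\ge1$, $\varrho(x)\asymp\varrho(x')$ and $x'\in B_{\varrho(x)/4}(x)$. Integrating in $x$ and using the Fubini theorem, we find that over one period,
\[
\int_{\{\varrho\ge2\}}w^q\lesssim\int_{\{\varrho\ge1\}}\varrho^{-2s}\le2\int_{\R^3\setminus B_1}|x|^{-2s}\,dx.
\]
The last integral is finite because $q<6$. The set $\{\varrho<2\}$ has volume at most $2|B_2|$ per period, so $C_w\lesssim1$.

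\smallskip\noindent\textbf{Step 3} (Conclusion): From $d^2=B(v)=t^2d^{-3}B_w$ and \eqref{eq:ABC}, we have $A(v)=t^2d^{-1}A_w\lesssim d^4$. Therefore
\[
E(v)\asymp d^4,\qquad C(v)=t^qd^{-3}C_w\asymp d^{\frac{5p-1}2}C_w^{-\frac{p-1}2}.
\]
Both assertions now follow from \eqref{eq:Phi}.
\end{proof}

Next we describe the mountain pass. The Sobolev inequality on $\Sigma$ gives $E\gtrsim\min\{C^{2/q},C^{4/q}\}$. Hence
\begin{equation}\label{eq:low}
\sigma_1:=\inf_{C(v)=1}\Phi(v)>0,\qquad-\log\Phi(v)\lesssim1+|\log C(v)|.
\end{equation}
Consider the elements of $\CS$ given by
\[
v_0=d^2\chi(d|y|)\ \text{ with $d$ small},\qquad
v_1=d^{5/2}\chi\big(d\sqrt{|y|^2+z^2}\big),\ |z|\le\pi,\ \text{ with $d$ large}.
\]
A direct computation shows that $C$ and $\Phi$ have at $v_0$ and $v_1$ the orders stated in (i) and (ii) of Lemma \ref{lem:apriori}, respectively. So we can fix them in such a way that $C(v_0)<1<C(v_1)$ and $\Phi(v_i)<\sigma_1/2$. Let $\sigma_2$ be the maximum of $\Phi$ on the segment $[v_0,v_1]$.

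Let $T$ be so large that $|\log C|<T$ on this segment. We set $\theta(t)=(|t|-T)_+^2$ and
\[
\Psi:=\Phi+\beta^2,\qquad\Psi_T:=\exp\big(\theta(\log C)\big)\,\Phi+\beta^2.
\]
By \eqref{eq:low}, $|\log C|$ and $|\log E|$ are bounded on each sublevel set of $\Psi_T$. These sets are thus bounded and closed in $X$, and the usual deformation arguments apply in $\CO$. Let $\Gamma$ be the set of paths $\gamma\in C([0,1],\CO)$ with $C(\gamma(0))<1<C(\gamma(1))$ and with $\Psi_T<\sigma_1/2$ at both ends. We define
\[
\sigma:=\inf_{\gamma\in\Gamma}\max_{[0,1]}\Psi_T\circ\gamma\in[\sigma_1,\sigma_2],\qquad
K:=\{v\in\CS\cap\CO\mid\Psi_T(v)=\sigma,\ \Psi_T'(v)=0\}.
\]

\begin{lemma}\label{lem:K}
The following hold if $T$ is large enough.

\noindent{\rm(i)} If $\Psi_T(v_j)\to\sigma$, $\Psi_T'(v_j)\to0$ and $\dist(v_j,\CS)\to0$, then a subsequence converges to an element of $K$. In particular $K$ is compact.

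\noindent{\rm(ii)} Every $v\in K$ satisfies $|\log C(v)|<T$ and solves \eqref{eq:lim} with $\kappa=\la(v)^{2p-4}$. Moreover $\partial_zv<0$ for $0<z<\pi$, $y\cdot\nabla_yv<0$ for $y\ne0$, and
\begin{equation}\label{eq:trans}
\int_\Sigma(\partial_{y_1}h)\,v^2>0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Psi_T'=\alpha_1E'-\alpha_2C'+2\beta\beta'$, where $\alpha_1>0$ and $\alpha_2$ are continuous functions of $(E,C)\in(0,\infty)^2$.

(i) The sequence is bounded, and we may assume that $v_j\rightharpoonup v$. The functions in $H^1(\Sigma)$ which are radial in $y$ embed compactly in $L^q(\Sigma)$ \cite{L}. Thus $v_j\to v$ in $L^q$, $v\ne0$ and $\liminf B(v_j)>0$. Since $\beta(v_j)\to0$, we get $E'(v_j)(v_j-v)\to0$. This means that $A(v_j-v)+B(v_j)B(v_j-v)\to0$.

(ii) Since $\beta(v)=0$, $v$ solves \eqref{eq:lim} for some $\kappa$. The identity $\Psi_T'(v)v=0$ reads
\[
q\,\theta'(\log C(v))=\frac{3q}{2p-4}-\frac{2p-1}{2p-4}\cdot\frac{A(v)+B(v)^2}{E(v)},
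\]
and the last quotient lies in $[2,4]$. Hence $\theta=(\theta')^2/4$ is bounded at $\log C(v)$ independently of $T$. As $\sigma\in[\sigma_1,\sigma_2]$, we get $\Phi(v)\asymp1$. Lemma \ref{lem:apriori} now gives $d\asymp1$ and $|\log C(v)|\lesssim1$, again independently of $T$. We take $T$ larger than this bound. Then $\Phi'(v)=0$, which identifies $\kappa$.

If $v$ did not depend on $z$, we would have $\Phi(t^2v(t\,\cdot))=t\Phi(v)$ for $t>0$, contradicting $\Phi'(v)=0$. The strict monotonicity follows from the strong maximum principle. Finally, the integral in \eqref{eq:trans} equals $-2\int_\Sigma hv\,\partial_{y_1}v>0$.
\end{proof}

We fix such a $T$. The next lemma localizes the mountain pass near $K$.

\begin{lemma}\label{lem:path}
The set $K$ is not empty. For all $\delta,\tau>0$, there is a path $\gamma\in C([0,1],\CO)$ with $\dist(\gamma(t),K)<\delta$ and $\Psi_T(\gamma(t))\le\sigma+\tau$, whose ends lie in two different path components of $\{\Psi_T<\sigma\}$.
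\end{lemma}

\begin{proof}
\textbf{Step 1}: We show that $\sigma$ can be computed with paths in $\CS$.

Let $v^\sharp\in\CS$ be obtained from $v_+$ by symmetric decreasing rearrangement, first in $y$ and then in $z$. The second operation preserves order, so it keeps the monotonicity in $y$. The map $v\mapsto v^\sharp$ is a contraction in $L^2$ and in $L^q$, preserves $C$ and does not increase $A$ or $B$; see \cite{Ka}. The heat semigroup $H_t$ of $\Sigma$ preserves $\CS$, does not increase $A$ or $B$, and maps $L^2$ continuously into $H^1$.

Hence for $\gamma\in\Gamma$, the path $H_t\gamma^\sharp$ is continuous in $\CS$ and $E(H_t\gamma^\sharp)\le E(\gamma)$. Also $C(H_t\gamma^\sharp)\to C(\gamma)$ uniformly as $t\to0$. The claim follows, since $\Psi_T-\beta^2$ is a continuous function of $(E,C)$ which increases with $E$.

\smallskip\noindent\textbf{Step 2}: Let $\CS'=\{v\in\CS\mid\dist(v,K)\ge\delta/2\}$, with $\CS'=\CS$ if $K=\emptyset$. By Lemma \ref{lem:K} (i), there is $r\in(0,\delta/2)$ such that $\|\Psi_T'(v)\|\ge r$ whenever $\dist(v,\CS')\le2r$ and $|\Psi_T(v)-\sigma|\le r$. Let $\tau_1=\min\{\tau,r/2,r^2/8,\sigma_1/4\}$. By the quantitative deformation lemma \cite[Lemma 2.3]{W}, there is a continuous map which does not increase $\Psi_T$, moves points by at most $r$, fixes $\{\Psi_T<\sigma-2\tau_1\}$, and sends $\CS'\cap\{\Psi_T\le\sigma+\tau_1\}$ into $\{\Psi_T\le\sigma-\tau_1\}$.

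We apply this map to a path of $\Gamma$ lying in $\CS\cap\{\Psi_T\le\sigma+\tau_1\}$. We obtain $\gamma_1\in\Gamma$ such that $\Psi_T\circ\gamma_1\le\sigma+\tau$ and
\[
\Psi_T(\gamma_1(t))\ge\sigma\quad\Longrightarrow\quad\dist(\gamma_1(t),K)<\delta.
\]
The set of $t$ with $\Psi_T(\gamma_1(t))\ge\sigma$ is a nonempty compact subset of $(0,1)$, so $K\ne\emptyset$. We cover it by finitely many disjoint closed intervals on which $\dist(\gamma_1,K)<\delta$ and at whose ends $\Psi_T\circ\gamma_1<\sigma$. If the two ends of each corresponding subpath could be joined in $\{\Psi_T<\sigma\}$, we would get a path of $\Gamma$ below the level $\sigma$. So one of these subpaths has the required properties.
\end{proof}

The following isolation property takes the place of nondegeneracy.

\begin{lemma}\label{lem:iso}
There is $\delta_0>0$ such that $|\log C|<T$ on $\CN:=\{v\in X\mid\dist(v,K)\le\delta_0\}$, and every $v\in\CN$ with $\Psi(v)=\sigma$ and $\Psi'(v)=0$ belongs to $K$.
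\end{lemma}

\begin{proof}
By compactness of $K$, it is enough to show that if $\Psi'(v_j)=0$ and $v_j\to v\in K$, then $v_j\in\CS$ for large $j$. With $\la_j=\la(v_j)$, we have
\begin{equation}\label{eq:Psi}
-\Delta v_j+\big(B(v_j)+4\la_j^{-3}\beta(v_j)h\big)v_j=\la_j^{2p-4}(v_j)_+^p.
\end{equation}
By elliptic regularity, $v_j\in H^2(\Sigma)$ and $v_j\to v$ uniformly. Testing \eqref{eq:Psi} with $\partial_{y_1}v_j$ gives $\beta(v_j)\int_\Sigma(\partial_{y_1}h)v_j^2=0$. By \eqref{eq:trans}, $\beta(v_j)=0$ for large $j$, and then $v_j$ solves \eqref{eq:lim}.

Let $\mathcal L_j=-\Delta+B(v_j)-p\la_j^{2p-4}v_j^{p-1}$, and let $\mathcal L$ be the corresponding operator for $v$. We consider them with Dirichlet conditions on $\Sigma_1=\R^2\times(0,\pi)$ and on $\Sigma_2=\{y_2>0\}\times\T$. On each domain, the essential spectrum of $\mathcal L$ lies in $[B(v),\infty)$, and the kernel contains a positive function, namely $-\partial_zv$ or $-\partial_{y_2}v$. So $0$ is the lowest eigenvalue, and it is simple and isolated. Since $\mathcal L_j-\mathcal L\to0$ in norm, the second min-max value of $\mathcal L_j$ is positive for large $j$. Hence a nontrivial element of $\ker\mathcal L_j$ is a first eigenfunction. It has a strict sign and spans the kernel.

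This applies to $\partial_zv_j$ on $\Sigma_1$ and to $\partial_{y_2}v_j$ on $\Sigma_2$. Both are negative, because they converge in $L^2$ to the derivatives of $v$. The function $y_1\partial_{y_2}v_j-y_2\partial_{y_1}v_j$ also lies in the kernel on $\Sigma_2$, so it equals $t_j\partial_{y_2}v_j$ for some $t_j\in\R$. Therefore $v_j$ is radial and strictly decreasing in $y$ about the point $(t_j,0)$. Reflecting in $y_1$, we see that $\beta(v_j)$ has the sign of $t_j$. Thus $t_j=0$ and $v_j\in\CS$.
\end{proof}

\section{The energy inequality and the reduced functional}

On $\CN$, the quantities $B$, $C$ and $E$ are bounded above and away from zero. We fix $m>0$ with $B\ge2m$ on $\CN$, and an interval $\Lambda=[\la_-,\la_+]\subset(0,\infty)$ whose interior contains $\la(v)$ for all $v\in\CN$. Put $\ep=\frac m4\la_+^{4-2p}$ and
\[
g_n(x,t):=\begin{cases}t_+^p&\text{if }|y|\le R_n,\\
\min\{t_+^p,\ \ep W_n(x)t_+\}&\text{if }|y|>R_n,\end{cases}
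\qquad G_n(x,t):=\int_0^tg_n(x,s)\,ds.
\]
For $v\in X_n$, we define
\begin{gather*}
E_n(v):=\frac12\intn|\nabla v|^2+\frac14\intn S_n[v^2]v^2,\qquad C_n(v):=q\intn G_n(x,v),\\
f_n(\la,v):=\la^3E_n(v)+\frac\la2\intn V_n(x/\la)v^2-\frac{\la^{2p-1}}qC_n(v),\qquad
J_n(\la,v):=\la\,\partial_\la f_n(\la,v).
\end{gather*}
Let $\hat f_n$ be defined like $f_n$, with $t_+^p$ in place of $g_n$. Then $n\hat f_n(\la,v)$ is the energy of $v_\la=\la^2v(\la\,\cdot)$ for \eqref{eq:U}.

Let $d_n(v):=\min_{k\in K}\|v-\chi_nk\|_n$ and $\CN_n:=\{v\in X_n\mid d_n(v)<\delta_1\}$. Here $\delta_1\le\min\{1,\delta_0/3\}$ is a small constant, independent of $n$, which will be decreased finitely many times. For $v\in\CN_n$, Section 2 gives
\begin{equation}\label{eq:basic}
\chi_nv\in\CN,\qquad\|v\|_n\lesssim1,\qquad S_n[v^2]\ge S_n[\chi_n^2v^2]\ge mW_n.
\end{equation}
If $k$ realizes $d_n(v)$, the Sobolev inequality on $\Sigma$ and $\|V_n\|_\infty\to0$ also give
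\begin{equation}\label{eq:basic2}
\|v-k\|_{L^q(\Sigma\cap\{|y|<R_n\})}\lesssim\delta_1,\qquad C_n(v)\gtrsim1,\qquad\intn V_nv^2\le2\delta_1^2+o(1).
\end{equation}
By \eqref{eq:V} and the Gronwall lemma, we have for $\la\in\Lambda$
\begin{equation}\label{eq:Vn}
V_n(x/\la)\asymp V_n(x),\qquad
\big|\partial_\la[V_n(x/\la)]\big|+\big|\partial_\la^2[V_n(x/\la)]\big|\lesssim V_n(x).
\end{equation}

The next lemma is our version of the energy inequality \cite[Lemma 3.7]{CW}.

\begin{lemma}\label{lem:EI}
If $\delta_1$ is small, there is $\alpha>0$ such that for large $n$, $v\in\CN_n$ and $\la,\mu\in\Lambda$,
\begin{equation}\label{eq:EIn}
f_n(\mu,v)-f_n(\la,v)\ge\frac{\mu^3-\la^3}{3\mu^3}J_n(\mu,v)+\alpha(\la-\mu)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(s)=f_n(s^{1/3},v)$ for $s^{1/3}\in\Lambda$. The term $sE_n(v)$ does not contribute to $F''$. The function $s^{(2p-1)/3}$ has a positive second derivative because $p>2$. By \eqref{eq:Vn}, there are $c_1,c_2>0$ independent of $\delta_1$ and $n$ such that
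\[
F''(s)\le c_1\intn V_nv^2-c_2C_n(v).
\]
By \eqref{eq:basic2}, the right-hand side is below a negative constant when $\delta_1$ is small and $n$ is large. Since $F'(\mu^3)=J_n(\mu,v)/(3\mu^3)$, the Taylor formula at $s=\mu^3$ gives \eqref{eq:EIn}.
\end{proof}

If $\mu$ maximizes $f_n(\cdot,v)$ on $\Lambda$, the first term on the right of \eqref{eq:EIn} is nonnegative. So the maximum point $\la_n(v)$ is unique, and hence it is continuous in $v\in\CN_n$. We set
\[
\Phi_n(v):=\max_{\la\in\Lambda}f_n(\la,v),\qquad\Psi_n:=\Phi_n+\beta_n^2.
\]
The difference $\Phi_n(v+\varphi)-\Phi_n(v)$ lies between the values of $f_n(\la,v+\varphi)-f_n(\la,v)$ at $\la=\la_n(v)$ and at $\la=\la_n(v+\varphi)$. It follows that $\Psi_n\in C^1(\CN_n)$. With $\la=\la_n(v)$, we have
\begin{equation}\label{eq:der}
\begin{aligned}
\la^{-3}\Psi_n'(v)\varphi&=\intn\big(\nabla v\cdot\nabla\varphi+P_nv\varphi-\la^{2p-4}g_n(x,v)\varphi\big),\\
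P_n&:=S_n[v^2]+\la^{-2}V_n(x/\la)+4\la^{-3}\beta_n(v)h.
\end{aligned}
\end{equation}
We now compare $\Psi_n$ with $\Psi$.

\begin{lemma}\label{lem:comp}
{\rm(i)} $\Psi_n(\chi_nv)\to\Psi(v)$ uniformly on compact subsets of $\{v\in X\mid\dist(v,K)<\delta_1/2\}$.

\noindent{\rm(ii)} $\Psi_n(v)\ge\Psi(\chi_nv)-o(1)$ uniformly for $v\in\CN_n$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:metric} and Lemma \ref{lem:Coul}, we have $f_n(\la,\chi_nv)\to f(\la,v)$ and $\beta_n(\chi_nv)\to\beta(v)$, uniformly for $\la\in\Lambda$ and $v$ in a compact set. Since $\la(v)\in\Lambda$, the claim follows.

(ii) Put $w=\chi_nv\in\CN$, so that $v^2=w^2+\eta_n^2v^2$, and let $M=\intn W_n\eta_n^2v^2$. We have $\intn|\nabla v|^2\ge A(w)-o(1)$. By Lemma \ref{lem:Coul} and \eqref{eq:basic},
\[
\intn S_n[v^2]v^2\ge\intn S_n[w^2]w^2+2\intn S_n[w^2]\eta_n^2v^2\ge B(w)^2-o(1)+2mM.
\]
The definition of $g_n$ gives $G_n(x,v)\le\frac1qw_+^q+\frac\ep2W_n\eta_n^2v^2$. Since $V_n\ge0$, the choice $\la=\la(w)$ yields
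\[
\Phi_n(v)\ge f_n(\la,v)\ge\Phi(w)-o(1)+\frac{\la^3}2\big(m-\ep\la^{2p-4}\big)M\ge\Phi(w)-o(1).
\]
Finally $\beta_n(v)=\beta(w)+o(1)$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\delta_1$ be small. Suppose that $v_n\in\CN_n$ and $\|\Psi_n'(v_n)\|\to0$ along a sequence $n\to\infty$. Then there is $v\in\CN$ with $\Psi'(v)=0$ such that, along a subsequence,
\[
\|v_n-\chi_nv\|_n\to0,\qquad\la_n(v_n)\to\la(v),\qquad\Psi_n(v_n)\to\Psi(v).
\]
\end{lemma}

\begin{proof}
We may assume that $\la_n:=\la_n(v_n)\to\la\in\Lambda$ and $w_n:=\chi_nv_n\rightharpoonup v$ in $X$. Since $K$ is compact, $v\in\CN$.

\smallskip\noindent\textbf{Step 1} (Estimate of the tail): Fix $R\ge1$ and let $\zeta=\eta(|y|/R)$, so that $h\zeta=0$. Taking $\varphi=\zeta^2v_n$ in \eqref{eq:der}, we get
\[
Q:=\intn\big(|\nabla(\zeta v_n)|^2+P_n\zeta^2v_n^2\big)
=\la_n^{2p-4}\intn g_n(x,v_n)\zeta^2v_n+O(R^{-2})+o(1).
\]
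By \eqref{eq:basic} and \eqref{eq:Vn}, $Q\gtrsim\|\zeta v_n\|_n^2$. By the choice of $\ep$, the region $\{|y|>R_n\}$ contributes at most $Q/4$ to the first term on the right. By \eqref{eq:basic2} and the H\"older and Sobolev inequalities, the contribution of $\{|y|\le R_n\}$ is
\[
\lesssim\Big(\delta_1+\max_{k\in K}\|k\|_{L^q(\{|y|>R\})}\Big)^{p-1}\|\zeta v_n\|_n^2.
\]
This is also at most $Q/4$ if $\delta_1$ is small and $R$ is large. Therefore
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\Big(\|\zeta v_n\|_n^2+\intn S_n[v_n^2]\zeta^2v_n^2\Big)\lesssim R^{-2}.
\end{equation}

\smallskip\noindent\textbf{Step 2} (The limit equation): From \eqref{eq:tail} and the Rellich theorem, $w_n\to v$ in $L^2(\Sigma)\cap L^q(\Sigma)$. For the same reason,
\[
\intn W_nv_n^2\to B(v),\qquad\intn V_nv_n^2\to0,\qquad\beta_n(v_n)\to\beta(v),
\]
and both $C_n(v_n)$ and $\intn g_n(x,v_n)v_n$ tend to $C(v)$. Note that $\eta_n\le\zeta$ for large $n$. By the symmetry of the Coulomb kernel, \eqref{eq:Coul} and \eqref{eq:tail},
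\[
\intn S_n[v_n^2]v_n^2=\intn S_n[w_n^2]v_n^2+\intn S_n[v_n^2]\eta_n^2v_n^2\to B(v)^2.
\]
Similarly, for $\varphi\in X\cap C_c^\infty(\Sigma)$,
\[
\intn S_n[v_n^2]v_n\varphi=\intn S_n[v_n\varphi]v_n^2\to B(v)\int_\Sigma v\varphi.
\]
Passing to the limit in \eqref{eq:der}, we obtain
\begin{equation}\label{eq:limit}
-\Delta v+\big(B(v)+4\la^{-3}\beta(v)h\big)v=\la^{2p-4}v_+^p.
\end{equation}

\smallskip\noindent\textbf{Step 3} (Strong convergence): We compare $\Psi_n'(v_n)v_n\to0$ with \eqref{eq:limit} tested by $v$. By Step 2, this gives $\intn|\nabla v_n|^2\to A(v)$. Hence $\|v_n\|_n\to\|v\|$. Since also $\|\chi_nv\|_n\to\|v\|$ and $\langle v_n,\chi_nv\rangle_n\to\|v\|^2$, we get $\|v_n-\chi_nv\|_n\to0$.

Moreover $f_n(\cdot,v_n)\to f(\cdot,v)$ uniformly on $\Lambda$. Thus $\la=\la(v)$ and $\Psi_n(v_n)\to\Psi(v)$, and \eqref{eq:limit} says that $\Psi'(v)=0$.
\end{proof}

From now on $\delta_1$ is fixed.

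\begin{lemma}\label{lem:PS}
Let $n$ be large and fixed. Every sequence $v_j\in\CN_n$ with $\Psi_n'(v_j)\to0$ has a subsequence which converges in $X_n$.
\end{lemma}

\begin{proof}
We may assume that $v_j\rightharpoonup v$ in $H^1(\R^3)$, so that $v(v_j-v)\to0$ in $L^1$. Since $W_n$ vanishes at infinity, $\intn g_n(x,v_j)(v_j-v)\to0$. Also $\intn hv_j(v_j-v)\to0$. The functions $S_n[v_j^2]$ are nonnegative and bounded in $L^\infty$, by the Hardy inequality. Taking $\varphi=v_j-v$ in \eqref{eq:der} and using \eqref{eq:Vn}, we thus obtain
\[
\intn\big(|\nabla(v_j-v)|^2+V_n(v_j-v)^2\big)\to0.
\]
Since $\inf V>0$, the lemma follows.
\end{proof}

\section{Existence of nonradial positive solutions for $\inf V>0$}

\begin{proposition}\label{prop:crit}
For large $n$, $\Psi_n$ has a critical point $v_n\in\CN_n$ with $d_n(v_n)=o(1)$ and $\Psi_n(v_n)=\sigma+o(1)$.
\end{proposition}

\begin{proof}
Fix $0<\delta<\delta_1/3$. By Lemmas \ref{lem:conv} and \ref{lem:iso}, there is $\nu\in(0,1)$ such that for large $n$,
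\begin{equation}\label{eq:ann}
\|\Psi_n'(v)\|\ge\nu\quad\text{if }\ \delta\le d_n(v)\le3\delta\ \text{ and }\ |\Psi_n(v)-\sigma|\le\nu.
\end{equation}
Let $\tau=\nu\delta/8$. As $\delta$ is arbitrary, it is enough to find, for all large $n$, a critical point in
\[
Z:=\{v\in X_n\mid d_n(v)\le3\delta,\ |\Psi_n(v)-\sigma|\le2\tau\}.
\]
Let $\gamma$ be the path of Lemma \ref{lem:path} for the parameters $\delta/2$ and $\tau/2$. It lies in $\CN$, where $\Psi=\Psi_T$. Choose $\tau'\in(0,\tau/2)$ with $\Psi<\sigma-3\tau'$ at both of its ends. By Lemma \ref{lem:comp} (i), for large $n$ the path $\chi_n\gamma$ satisfies $d_n<\delta$ and $\Psi_n\le\sigma+\tau$, and $\Psi_n<\sigma-2\tau'$ at its ends.

Suppose that $Z$ contains no critical point. By Lemma \ref{lem:PS}, $\|\Psi_n'\|\ge\nu'$ on $Z$ for some $\nu'>0$, which may depend on $n$ and $V$. Cutting off a normalized pseudo-gradient field, we obtain a locally Lipschitz field $Y$ on $X_n$ with $\|Y\|_n\le1$ and $\Psi_n'Y\ge0$. It vanishes outside $Z\cap\{\Psi_n\ge\sigma-2\tau'\}$ and satisfies
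\[
\Psi_n'(v)Y(v)\ge\tfrac12\|\Psi_n'(v)\|\quad\text{if }\ d_n(v)\le2\delta\ \text{ and }\ \sigma-\tau'\le\Psi_n(v)\le\sigma+\tau.
\]
We let $\chi_n\gamma$ evolve by the flow of $-Y$. Its ends do not move, and it stays in $\{d_n\le3\delta\}$. A trajectory needs time at least $\delta$ to go from $d_n=\delta$ to $d_n=2\delta$. If it did so above the level $\sigma-\tau'$, then by \eqref{eq:ann} the value of $\Psi_n$ would drop by at least $\nu\delta/2=4\tau$, which is impossible. Hence $\Psi_n$ decreases at rate at least $\nu'/2$ until the level $\sigma-\tau'$ is reached.

At time $4\tau/\nu'$, we thus have a path $\tilde\gamma$ in $\CN_n\cap\{\Psi_n\le\sigma-\tau'\}$. By \eqref{eq:basic} and Lemma \ref{lem:comp} (ii), $\chi_n\tilde\gamma$ is a path in $\CN\cap\{\Psi<\sigma\}$ if $n$ is large. Its ends $\chi_n^2\gamma(0)$ and $\chi_n^2\gamma(1)$ converge to $\gamma(0)$ and $\gamma(1)$. So for large $n$, the ends of $\gamma$ can be joined in the open set $\{\Psi_T<\sigma\}$. This contradicts Lemma \ref{lem:path}.
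\end{proof}

It remains to remove the truncation and the term $\beta_n^2$.

\begin{proposition}\label{prop:sol}
Let $v_n$ be as in Proposition \ref{prop:crit} and let $\la_n=\la_n(v_n)$. For large $n$, $v_n$ is positive and $\la_n^2v_n(\la_n\,\cdot)$ solves \eqref{eq:U}. Furthermore
\begin{equation}\label{eq:concl}
d_n(v_n)=o(1),\qquad\hat f_n(\la_n,v_n)=\sigma+o(1),\qquad\la_n=\la(\chi_nv_n)+o(1),\qquad\|v_n\|_\infty\lesssim1,
\end{equation}
and
\begin{equation}\label{eq:sub}
-\Delta v_n+\frac m4W_nv_n\le0\quad\text{in }\{|y|>R_n\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:der}, we have
\begin{equation}\label{eq:vn}
-\Delta v_n+P_nv_n=\la_n^{2p-4}g_n(x,v_n)\quad\text{in }\R^3.
\end{equation}
Since $\beta=0$ on $K$, we have $\beta_n(v_n)=o(1)$, and so $P_n\ge\frac m2W_n$ by \eqref{eq:basic}. Testing \eqref{eq:vn} with the negative part of $v_n$ and using the strong maximum principle, we get $v_n>0$. The choice of $\ep$ gives \eqref{eq:sub}. By Lemma \ref{lem:conv}, $\la_n=\la(\chi_nv_n)+o(1)$, and $\la_n$ is interior to $\Lambda$ for large $n$. Hence
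\begin{equation}\label{eq:J0}
J_n(\la_n,v_n)=0.
\end{equation}

\smallskip\noindent\textbf{Step 1}: We show that the truncation is inactive.

Let $B_1(x_0)$ be a unit ball with center in $\{|y|\le R_n\}$. Its $n$ rotated copies are disjoint, so $\|v_n\|_{H^1(B_1(x_0))}\lesssim\|v_n\|_n\lesssim1$. We have $-\Delta v_n\le\la_+^{2p-4}v_n^{p-1}v_n$, and $v_n^{p-1}$ is bounded in $L^{6/(p-1)}(B_1(x_0))$ with $\frac6{p-1}>\frac32$. The local boundedness estimate for subsolutions gives
\[
v_n(x_0)\lesssim\|v_n\|_{L^2(B_1(x_0))}.
\]
Thus $v_n\lesssim1$ on $\{|y|\le R_n\}$. Since $d_n(v_n)=o(1)$ and $K$ is compact, we also get $v_n=o(1)$ on $\{|y|=R_n\}$.

In $\{|y|>R_n\}$, $v_n$ is subharmonic and square integrable, so it vanishes at infinity. Comparison with the harmonic function $W_n$ gives $v_n\le o(1)W_n$ there. As $p>2$, it follows that $v_n^{p-1}\le v_n\le\ep W_n$ in this region. Hence $\|v_n\|_\infty\lesssim1$, and $g_n(x,t)=t^p$ for all $x$ and $0\le t\le v_n(x)$. In particular $f_n(\cdot,v_n)=\hat f_n(\cdot,v_n)$, and \eqref{eq:vn} becomes
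\begin{equation}\label{eq:hat}
\partial_v\hat f_n(\la_n,v_n)+2\beta_n(v_n)\beta_n'(v_n)=0.
\end{equation}

\smallskip\noindent\textbf{Step 2}: We show that $\beta_n(v_n)=0$.

Since $\inf V>0$, $v_n$ decays exponentially together with its first two derivatives. So $s\mapsto(v_n)_s=s^2v_n(s\,\cdot)$ is a $C^1$ curve in $X_n$, and
\[
\hat f_n(\la,(v_n)_s)=\hat f_n(\la s,v_n),\qquad\beta_n((v_n)_s)=s\intn h(x/s)v_n^2.
\]
Applying \eqref{eq:hat} to the tangent vector at $s=1$, we find that
\[
J_n(\la_n,v_n)+2\beta_n(v_n)\intn(h-x\cdot\nabla h)v_n^2=0.
\]
The first term vanishes by \eqref{eq:J0}. Moreover $x\cdot\nabla h=(n+y_1)\partial_{y_1}h+y_2\partial_{y_2}h$. If $k_n\in K$ realizes $d_n(v_n)$, then
\[
\intn(h-x\cdot\nabla h)v_n^2=-n\Big(\int_\Sigma(\partial_{y_1}h)k_n^2+o(1)\Big).
\]
This is not zero, by \eqref{eq:trans} and the compactness of $K$. Hence $\beta_n(v_n)=0$.

Now \eqref{eq:hat} says that $(v_n)_{\la_n}$ solves \eqref{eq:U}, and $\hat f_n(\la_n,v_n)=\Psi_n(v_n)=\sigma+o(1)$.
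\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2} when $\inf V>0$]
The function
\[
u_n(x):=a_n^{\frac2{p-1}}\la_n^2\,v_n(a_n\la_nx)
\]
is a $\CG_n$-invariant positive solution of \eqref{eq:SP} in $H^1(\R^3)$, and
\[
I(u_n)=n\,a_n^{\frac{5-p}{p-1}}\hat f_n(\la_n,v_n).
\]
Since $d_n(v_n)=o(1)$ and $0\notin K$, we have $\|v_n\|_\infty\gtrsim1$. Theorem \ref{thm:2} (i) now follows from \eqref{eq:concl}.

Suppose that $u_n$ is radial about some point. This point is unique, so it is fixed by $\CG_n$ and is the origin. Then $\partial_zv_n\equiv0$. For large $n$ this contradicts $d_n(v_n)=o(1)$, because $\min_{k\in K}\|\partial_zk\|_{L^2(\Sigma)}>0$ by Lemma \ref{lem:K}. Theorem \ref{thm:1} is proved.

Finally, put $r_n=n/(a_n\la_n)$ and $\mu_n=a_n\la_nB(\chi_nv_n)^{1/2}$. By \eqref{eq:concl}, every subsequence has a further subsequence along which $\chi_nv_n\to v\in K$ in $X$ and $\la_n\to\la(v)$. The map $(y_1,y_2,z)\mapsto(x_1-n,x_3,x_2)$ tends to the identity in $C^1_{loc}$. Hence the functions in Theorem \ref{thm:2} (ii) converge in $H^1_{loc}$ to
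\[
w=\big(\la(v)^{2p-4}/d^2\big)^{\frac1{p-1}}\,v(\cdot/d),\qquad d=B(v)^{1/2}.
\]
By Lemma \ref{lem:K} (ii), $w$ has all the stated properties.
\end{proof}

\section{The case $\inf V=0$}

This case includes the zero mass problem $V\equiv0$ of \cite{IR}. We obtain it by approximation, using that none of the above estimates depends on $\inf V$.

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2} when $\inf V=0$]
For $0<t\le1$, the potential $V+t$ satisfies \eqref{eq:V} with $L+1$ in place of $L$. So for all $n$ above a threshold independent of $t$, Proposition \ref{prop:sol} provides $(\la_n^t,v_n^t)$, and \eqref{eq:concl} holds uniformly in $t$.

Fix such an $n$. The function $|x|W_n(x)$ has a positive limit at infinity. Hence $|x|^{-2}$ is a supersolution of $-\Delta+\frac m4W_n$ outside a ball which does not depend on $t$. By \eqref{eq:sub}, the $L^\infty$ bound and the maximum principle,
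\[
0<v_n^t(x)\le c_n(1+|x|)^{-2}\quad\text{for all }0<t\le1.
\]
Also $\nabla v_n^t$ is bounded in $L^2(\R^3)$. So along a sequence $t\to0$, we have $\la_n^t\to\la_n$ and $v_n^t\to v_n$, weakly in $H^1(\R^3)$ and strongly in $L^r(\R^3)$ for $2\le r<\infty$. In particular $S_n[(v_n^t)^2]\to S_n[v_n^2]$ uniformly.

It follows that $\la_n^2v_n(\la_n\,\cdot)$ solves \eqref{eq:U} for the potential $V$. Testing each equation with its own solution shows that the convergence is strong in $H^1(\R^3)$. Therefore \eqref{eq:concl} passes to the limit. In particular $v_n\not\equiv0$, and $v_n>0$ by the strong maximum principle. The proof at the end of Section 5 used only these facts, so it applies without change.
\end{proof}

\end{document}
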